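\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\PP}{\mathbf P}
\newcommand{\ip}{(\mathbf I-\mathbf P)}
\newcommand{\T}{\mathcal T}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1)}}

\title{A short proof of the global diffusive expansion\\ of the Boltzmann equation in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung showed that, outside a diffusely reflecting obstacle, the expansion of the Boltzmann equation around a small Navier--Stokes--Fourier flow is valid for all times. We give a short proof. It rests on one stability estimate, obtained from $H^2$ test functions, and on an $L^\infty$ bound in which a characteristic is followed through a single reflection. The solution is constructed without differentiating it in time, so the assumptions on the time derivative of the initial remainder can be dropped.
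\end{abstract}

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^3$ be a bounded open set of class $C^2$, possibly empty or disconnected, whose exterior $\Omega^c=\R^3\setminus\overline\Omega$ is connected. Let $n$ be the unit normal pointing out of $\Omega^c$, and put $\gamma=\pt\Omega\times\R^3$ and $\gamma_\pm=\{(x,v)\in\gamma:\pm n\cdot v>0\}$. With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, we study
\begin{equation}\label{B}
\begin{gathered}
\e\pt_tF+v\cdot\nabla_xF=\e^{-1}Q(F,F)\quad\text{in }\R_+\times\Omega^c\times\R^3,\\
F|_{\gamma_-}=\sqrt{2\pi}\,\mu\int_{n\cdot v_*>0}F(v_*)\,n\cdot v_*\dd v_*,\qquad F|_{t=0}=F_0,\qquad \lim_{|x|\to\infty}F=\mu .
\end{gathered}
\end{equation}
Here $Q=Q^+-Q^-$ is the collision operator for a hard potential with Grad's cutoff. Its kernel is $B=|v-v_*|^{\vartheta}B_0(|\cos\alpha|)$, where $0\le\vartheta\le1$, $\alpha$ is the angle between $v-v_*$ and the impact direction, and $0<B_0(s)\lesssim s$ for $s>0$. Write $F=\mu+\e\sm f$ and
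\[
\G(g,g')=\frac{Q(\sm g,\sm g')+Q(\sm g',\sm g)}{2\sm},\qquad L=-2\G(\sm,\cdot)=\nu-K .
\]
Let $\PP$ be the orthogonal projection of $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sm$. Put
\[
\mathcal A=\Big(v\otimes v-\frac{|v|^2}3I\Big)\sm,\quad \mathcal B=v\,\frac{|v|^2-5}2\sm,\quad
\eta=\langle\mathcal A_{12},L^{-1}\mathcal A_{12}\rangle,\quad\kappa=\tfrac25\langle\mathcal B_1,L^{-1}\mathcal B_1\rangle .
\]
The limiting equations for $U=(u,\theta)$ and the density $\rho=-\theta$ are
\begin{equation}\label{NSF}
\pt_tu+u\cdot\nabla u+\nabla p=\eta\Delta u,\quad\nabla\cdot u=0,\quad\pt_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\quad U|_{\pt\Omega}=0,\quad U|_{t=0}=U_0 .
\end{equation}
The first two terms of the expansion are
\begin{align}
f_1&=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)\sm,\label{f1}\\
f_2&=-L^{-1}\mathcal A:\nabla u-L^{-1}\mathcal B\cdot\nabla\theta+L^{-1}\G(f_1,f_1)+v\cdot u_2\sm,\qquad u_2=-\nabla\Delta^{-1}\pt_t\rho .\label{f2}
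\end{align}
We take the Dirichlet inverse of $\Delta$. Then $u_2$ is an orthogonal projection of $\kappa\nabla\theta-u\theta$, and $\|u_2\|_2\le\|\kappa\nabla\theta-u\theta\|_2$. The initial values of $f_1,f_2$ are denoted by $f_{1,0},f_{2,0}$.

\subsection{Basic notation}
Fix $w=e^{\beta|v|^2}$ with $0<\beta<1/4$. We write $\|\cdot\|_q$ for the $L^q$ norm in space and velocity, and $\langle\cdot,\cdot\rangle$ for the product of $L^2_v$. For a function on a time interval, $\|\cdot\|_\infty$ includes the supremum in time. Let $|g|_\nu=\|\nu^{1/2}g\|_{L^2_v}$, and let $\|g\|_{L^q_\nu}$ be the spatial $L^q$ norm of $|g|_\nu$. Let $V=\{(u,\theta)\in H^1_0(\Omega^c):\nabla\cdot u=0\}$. Constants in $\lesssim$ depend only on $\Omega,B,\beta$. The constant $C$ may also depend on the number $M$ of Theorem \ref{main}.

We use the following classical facts \cite{BGL,Caf,Gla,Guo10}. The operator $L$ is self-adjoint and commutes with rotations, $\nu\sim(1+|v|)^\vartheta$, and $\langle Lg,g\rangle\gtrsim|\ip g|_\nu^2$. The functions $wL^{-1}\mathcal A$ and $wL^{-1}\mathcal B$ are bounded. We have $\PP\G=0$, and $2\G(g,g)=L(g^2/\sm)$ for $g\in\ker L$. The kernel $\mathsf k$ of $K$ satisfies
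\[
|\mathsf k(v,v_*)|\lesssim|v-v_*|^{-1}e^{-|v-v_*|^2/10},\qquad\int|\mathsf k(v,v_*)|\frac{w(v)}{w(v_*)}\dd v_*\lesssim\frac1{1+|v|}.
\]
Thus $K$ is bounded on $L^2_v$. By Cauchy--Schwarz, and by truncating $\mathsf k$, we get for every $\lambda>0$
\begin{equation}\label{K}
|Kg|\lesssim\|g\|_{L^2_v},\qquad w|Kg|\le\lambda\|wg\|_{L^\infty_v}+C_\lambda\int|g|\mu^{1/4}\dd v .
\end{equation}
Finally,
\begin{equation}\label{Gam}
w|\G(g,g')|\lesssim\nu\|wg\|_{L^\infty_v}\|wg'\|_{L^\infty_v},\qquad\|\nu^{-1/2}\G(g,g')\|_{L^2_v}\lesssim|g|_\nu|g'|_\nu .
\end{equation}
The gain and loss parts of $K$ and $\G$ obey these bounds separately.

\subsection{Boundary condition}
On $\gamma$ define
\[
P_\gamma g=z\sm,\qquad z=\sqrt{2\pi}\int_{n\cdot v>0}g\sm\,n\cdot v\dd v .
\]
Diffuse reflection then reads $f|_{\gamma_-}=P_\gamma f$. We write $|\cdot|_\gamma$ and $|\cdot|_\pm$ for the $L^2$ norms on $\gamma$ and $\gamma_\pm$ with the measure $|n\cdot v|\dd v\dd S$.

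By a \emph{solution} we mean an $f$ that satisfies the equation along characteristics and the boundary condition, with $wf$ bounded on finite time intervals. The condition at infinity is understood as $f(t)\in L^2$.

\subsection{Main result}
\begin{theorem}\label{main}
There is $\delta>0$, depending only on $\Omega,B,\beta$, such that for every $M>0$ there are $\e_0,C>0$ with the following property. Let $0<\e\le\e_0$ and $F_0=\mu+\e\sm(f_{1,0}+\e f_{2,0}+\e^{1/2}R_0)\ge0$, where
\begin{gather}
U_0\in V,\qquad\|U_0\|_{H^1}+\|wf_{2,0}\|_\infty\le M,\label{reg}\\
\|U_0\|_2+\|U_0\|_\infty+\|R_0\|_2+\e^{3/2}\|wR_0\|_\infty\le\delta .\label{small}
\end{gather}
Then \eqref{NSF} has a global strong solution and \eqref{B} has a unique global solution. The latter is nonnegative, and
\[
F=\mu+\e\sm\,(f_1+\e f_2+\e^{1/2}R),\qquad\sup_{t\ge0}\|R(t)\|_2\le C\big(\|U_0\|_{H^1}+\|R_0\|_2\big).
\]
\end{theorem}

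\begin{remark}
This contains the main theorem of Jung \cite{Jung}. There $\|U_0\|_p$ is small for $1\le p\le\infty$, and
\begin{equation}\label{Jnorm}
\|R\|_2+\|\pt_tR\|_2+\e^{1/2}\|wR\|_\infty+\e^{3/2}\|w\pt_tR\|_\infty
\end{equation}
is small at $t=0$. These assumptions imply \eqref{small}. The statement in \cite{Jung} leaves the regularity of $U_0$ implicit, although $f_{2,0}$ involves $\nabla U_0$. Condition \eqref{reg} makes it explicit: $U_0$ vanishes on the wall, and $f_{2,0}$ lies in the spaces in which $R_0$ is measured. The number $M$ need not be small. The choice of $\Delta^{-1}$ in \eqref{f2} matters only through the bound on $\|f_2\|_2$.
\end{remark}

The proof in \cite{Jung} also propagates \eqref{Jnorm}. We recover this afterwards, under the compatibility conditions that a time derivative requires. Put
\[
\tilde R=\e^{-1/2}(f-f_1)=R+\e^{1/2}f_2,\qquad
\mathcal N(t)=\|\tilde R\|_2+\|\pt_t\tilde R\|_2+\e^{1/2}\|w\tilde R\|_\infty+\e\|w\pt_tf\|_\infty ,
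\]
where time derivatives at $t=0$ are computed from the equations.

\begin{theorem}\label{second}
In Theorem \ref{main}, suppose also that $F_0$ satisfies the boundary condition, that $U\in C^1([0,\infty);V)$ with $M_1:=\|U_0\|_{H^1}+\|\pt_tU(0)\|_{H^1}\le M$, and that $\mathcal N(0)<\infty$. Then $\sup_t\mathcal N(t)\le C(\mathcal N(0)+M_1)$.
\end{theorem}

\begin{remark}
If $wf_2$, $w\pt_tf_1$ and $w\pt_tf_2$ are bounded, as they are in \cite{Jung}, then $\mathcal N$ and \eqref{Jnorm} differ by $O(\e^{1/2})$. By interpolation, Theorem \ref{second} gives $\|f-f_1\|_p=O(\e^{1/p})$ for $2\le p\le\infty$.
\end{remark}

\subsection{Mathematical difficulty}
The energy identity controls only $\ip f$, and there is no Poincar\'e inequality in $\Omega^c$ with which to recover $\PP f$ in $L^2$. In \cite{Jung}, $\PP f$ is split into pieces in $L^2$, $L^3$ and $L^6$ by a generalized Lax--Milgram theorem and $L^p$ duality. The resulting bound contains $\pt_tf$, so the estimates have to be repeated for $\pt_tR$. They are combined with stochastic cycles and with $L^p$--$L^q$ decay rates for \eqref{NSF}. We replace this scheme as follows.

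First, we build test functions from $\varphi=(1-\Delta)^{-1}m$, where $m$ is a fluid moment and lengths are measured in mean free paths. They control $\nabla\varphi$ and $\Delta\varphi$ in $L^2$. The identity $m=\varphi-\Delta\varphi$ is then already a splitting of $m$ into $L^6+L^2$. It includes the density and involves no time derivative of $f$. As a consequence, every solution that is small in $L^3\cap L^\infty$ is stable in $L^2$ for all times.

Second, on this scale the wall is almost flat. The equation for the wall flux $z$ is therefore a contraction, which gives both local existence and the $L^\infty$ estimate.

Third, the smallness in $L^3$ follows from the stability estimate itself. We compare the solution with the fluid approximation, with its own initial state, and with its own time translates. The fluid solution is evaluated at time $t+\e$, so that parabolic smoothing takes the place of compatibility conditions.

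\subsection{Historical background}
The incompressible limit was derived formally in \cite{BGL}. It was justified for smooth solutions in \cite{DEL,BU,Guo06}, and for renormalized solutions in \cite{GSR}. For data of low regularity in the absence of walls, see \cite{CGT}. The $L^2$--$L^\infty$ method for boundary value problems is due to Guo \cite{Guo10}. Esposito, Guo, Kim and Marra introduced elliptic test functions for $\PP f$ \cite{EGKM13}, and the pairing of $L^3$ with $L^6$ in the diffusive limit \cite{EGKM18}. In exterior domains, steady flows were treated in \cite{UA,EGM,DNZ}, and unsteady flows past an obstacle on finite time intervals in \cite{GJ}. The global theorem is due to Jung \cite{Jung}, and we know of no other proof of it.

Several of our tools come from elsewhere. Splitting $\PP f$ into pieces of different integrability is the idea of \cite{Jung}. The test functions adapt those of \cite{Kaw,EGKM13,BCMT}. The use of the resolvent comes from hypocoercivity \cite{DMS,BDMMS}, and Chen, Chen and Duan \cite{CCD} use a corresponding Fourier multiplier in a half-space. Stretching the domain to reduce the $L^\infty$ estimate to one bounce is due to Guo, Jung and Zhou \cite{GJZ}. The fluid estimates follow Kato \cite{Kato} and Heywood and Rannacher \cite{HR}.

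Section \ref{s2} treats the fluid equations. Sections \ref{s3}--\ref{s5} contain the linear estimates, Section \ref{s6} the stability estimate, and Section \ref{s7} the proofs of the theorems.

\section{Estimation of the fluid equations}\label{s2}
For $j\ge0$ put
\[
e_j(t)=\|\nabla\pt_t^jU\|_{H^1}+\|\pt_t^{j+1}U\|_2+\|\pt_t^j(U\otimes U)\|_{H^1},\qquad M_0=\|U_0\|_{H^1}.
\]

\begin{proposition}\label{fluid}
Assume \eqref{reg} and \eqref{small} with $\delta$ small. Then the strong solution of \eqref{NSF} is global, $\sup_t\|U\|_3\lesssim\delta$, and
\begin{equation}\label{ej}
\sup_t\|\pt_t^jU\|_{H^1}+\|e_j\|_{L^2_t}+\|te_{j+1}\|_{L^2_t}+\sup_tt^{1/2}e_j\le CM_j
\end{equation}
for $j=0$. Under the assumptions of Theorem \ref{second}, this holds also for $j=1$. Moreover, there is a corrector $\tilde f_2$ with $\|(1+|v|)\nu^{1/2}\pt_t^j\tilde f_2\|_{H^1_xL^2_v}\lesssim e_j$ for $j\le2$, and
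\begin{equation}\label{corr}
L\tilde f_2=\G(f_1,f_1)-v\cdot\nabla f_1,\qquad\PP(\pt_tf_1+v\cdot\nabla\tilde f_2)=0,\qquad\langle\tilde f_2,n\cdot v\sm\rangle|_{\pt\Omega}=0 .
\end{equation}
\end{proposition}

Write \eqref{NSF} as $\pt_tU+AU+\mathbb P\nabla\cdot(u\otimes U)=0$. Here $A$ consists of $\eta$ times the Stokes operator and $-\kappa$ times the Dirichlet Laplacian, and $\mathbb P$ is the Leray projection on the first component. We use three standard facts about exterior domains of class $C^2$.
\begin{enumerate}
\item[(F1)] If $\nabla\varphi\in L^2$, then $\varphi\in L^6$ after subtraction of a constant. In that case $\|\varphi\|_6+\|\varphi\|_{L^2(\pt\Omega)}\lesssim\|\nabla\varphi\|_2$ and $\|\varphi\|_\infty\lesssim\|\nabla\varphi\|_{H^1}$. Under a homogeneous Dirichlet or Neumann condition, $\|\nabla^2\varphi\|_2\lesssim\|\Delta\varphi\|_2+\|\nabla\varphi\|_2$. See \cite{Galdi,Gris}.
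\item[(F2)] We have $\|\nabla^2U\|_2\lesssim\|AU\|_2+\|\nabla U\|_2$. Each $U_0\in V$ gives a unique local strong solution. It is continuous in $V$, smooth in $t>0$ with values in $H^2$, and continues as long as its $H^1$ norm stays bounded. See \cite{Sohr,Henry}.
\item[(F3)] The operators $e^{-tA}$, $0\le t\le1$, are uniformly bounded for the norm of $L^2\cap L^4$. See \cite{FKS}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{fluid}]
\step1 Global existence. By (F3), the spectral theorem and the Gagliardo--Nirenberg inequality,
\[
\|e^{-tA}U_0\|_3+t^{1/8}\|e^{-tA}U_0\|_4\lesssim\delta,\qquad
t^{3/4}\|e^{-tA}\mathbb P\nabla\cdot\Phi\|_3+t^{7/8}\|e^{-tA}\mathbb P\nabla\cdot\Phi\|_4\lesssim\|\Phi\|_2 .
\]
Let $\Lambda(t)=\sup_{s\le t}s^{1/8}\|U(s)\|_4$. Duhamel's formula gives $\Lambda+\|U\|_3\lesssim\delta+\Lambda^2$. Since $\Lambda$ is continuous and $\Lambda(0)=0$, we get $\|U\|_3\lesssim\delta$. Hence $\|u\cdot\nabla U\|_2\lesssim\delta(\|AU\|_2+\|\nabla U\|_2)$. Testing the equation with $U$ and with $AU$, we obtain
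\[
\sup_t\|U\|_{H^1}^2+\int\|\nabla U\|_{H^1}^2\dd t\lesssim M_0^2 .
\]
In particular the solution is global.

\step2 Time derivatives. Let $E_{2j},E_{2j+1}$ be the $L^2$ norms of $\pt_t^jU$ and $A^{1/2}\pt_t^jU$. Let $\Phi_{2j},\Phi_{2j+1}$ be those of $\pt_t^j(U\otimes U)$ and $\nabla\pt_t^j(U\otimes U)$. By (F2), $e_j\lesssim E_{2j+1}+E_{2j+2}+\Phi_{2j}+\Phi_{2j+1}$. Differentiate the equation $j$ times, and test it with $\pt_t^jU$ and with $\pt_t^{j+1}U$. Together with H\"older's inequality and (F1), this gives for $0\le i\le5$
\[
\frac{\mathrm d}{\mathrm dt}E_i^2+E_{i+1}^2\le C\Phi_i^2,\qquad\Phi_i\lesssim\|\nabla U\|_{H^1}E_i+\mathbf 1_{i\ge4}\,e_1E_{i-2}.
\]
To prove \eqref{ej} for $j\in\{0,1\}$, set $k=2j+1$ and $\omega_i=(1+t)^{\min(i,k)}t^{\max(i-k,0)}$. Then $\omega_i'\lesssim\omega_{i-1}$ for $i\geq1$. Gronwall's lemma and Step 1 give, successively for $i=0,\dots,k+2$,
\[
\sup_t\omega_iE_i^2+\int_0^\infty\omega_i(E_{i+1}^2+\Phi_i^2)\dd t\le CM_j^2 .
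\]
For $i>k$ there is no initial term, because $\omega_{i-1}E_i^2\in L^1$ forces $\liminf_{t\to0}\omega_iE_i^2=0$. For $i=4,5$ we use $\omega_i\le(1+t)^2\omega_{i-2}$ and the bound on $(1+t)e_1$ in $L^2_t$ given by $i=2,3$. Since $\omega_{k+1},\omega_{k+2}\ge t^2$, the first three terms of \eqref{ej} are bounded. The fourth is bounded because $e_j(t)\le\int_t^\infty e_{j+1}\le t^{-1/2}\|te_{j+1}\|_{L^2_t}$.

\step3 The corrector. The equation gives $\|\nabla p\|_2\lesssim e_0$, and we normalize $p\in L^6$. For $\zeta\in C_c^\infty(\Omega^c)$ let $W=\nabla\Delta_{\R^3}^{-1}\zeta$. Then $W=O(|x|^{-2})$, $\|\nabla W\|_2\le\|\zeta\|_2$ and $\int\pt_tu\cdot W=0$. Testing the momentum equation with $W$ gives
\[
\int p\zeta=\int_{\pt\Omega}(pn-\eta\pt_nu)\cdot W+\int(\eta\nabla u-u\otimes u):\nabla W\lesssim e_0\|\zeta\|_2 .
\]
So $\|p\|_{H^1}\lesssim e_0$. Next,
\[
\int\pt_t\theta\,\zeta=\kappa\int_{\pt\Omega}\pt_n\theta\,\zeta-\int(\kappa\nabla\theta-u\theta)\cdot\nabla\zeta\lesssim e_0\|\nabla\zeta\|_2\qquad\text{for }\zeta\in H^1(\Omega^c).
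\]
By the Riesz theorem and (F1), the problem $\Delta\chi=\pt_t\theta$, $\pt_n\chi=0$ has a solution with $\|\nabla\chi\|_{H^1}\lesssim e_0$. Both arguments are linear in $(U,U\otimes U)$, so they apply to time derivatives as well. Define
\[
\tilde f_2=\ip f_2+\Big(p+\frac{|u|^2}3+v\cdot\nabla\chi\Big)\sm .
\]
It obeys the stated bounds. The first and third identities in \eqref{corr} hold because $v\cdot\nabla f_1=\mathcal A:\nabla u+\mathcal B\cdot\nabla\theta$ and $\pt_n\chi=0$. From $L^{-1}\G(f_1,f_1)=\frac12\ip(f_1^2/\sm)$ and rotation invariance,
\[
\langle\mathcal A,\tilde f_2\rangle=u\otimes u-\frac{|u|^2}3I-\eta(\nabla u+\nabla u^T),\qquad\langle\mathcal B,\tilde f_2\rangle=\frac52(u\theta-\kappa\nabla\theta).
\]
Hence the moments of $\pt_tf_1+v\cdot\nabla\tilde f_2$ against $\sm$, $v\sm$ and $\frac{|v|^2-5}2\sm$ are
\[
\Delta\chi-\pt_t\theta,\qquad\pt_tu+u\cdot\nabla u+\nabla p-\eta\Delta u,\qquad\tfrac52(\pt_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta).
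\]
All three vanish.
\end{proof}

\section{Energy estimate}\label{s3}
From now on we use the variables $\tau=t/\e^2$ and $y=x/\e\in D:=\e^{-1}\Omega^c$, and $\gamma$ refers to $\pt D$. With $\T=\pt_\tau+v\cdot\nabla_y+L$, the function $g=\e f$ has to solve
\begin{equation}\label{NL}
\T g=\G(g,g),\qquad g|_{\gamma_-}=P_\gamma g,\qquad g|_{\tau=0}=g_0 .
\end{equation}
Throughout, $\e$ is small, and the constants are independent of $\e$ and of the time interval $[0,T]$.

Call $g$ \emph{admissible} if $g\in C([0,T];L^2)$ and if $\nu^{1/2}g$, $\nu^{-1/2}\T g$ and the trace of $g$ are square integrable. Green's formula holds for admissible functions, and the transport equation with square integrable data and prescribed inflow has an admissible solution \cite{BP}.

Let $t_b(y,v)\in[0,\infty]$ be the time at which the ray $s\mapsto y-sv$ leaves $D$. For the problem
\begin{equation}\label{tr}
(\pt_\tau+v\cdot\nabla_y+\nu)g=G,\qquad g|_{\gamma_-}=P_\gamma g,\qquad g|_{\tau=0}=g_0,
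\end{equation}
integration along characteristics gives $g=g^\flat+\mathbf 1_{t_b<\tau}e^{-\nu t_b}z(\tau-t_b,y-t_bv)\sm$, where
\[
g^\flat=\mathbf 1_{t_b\ge\tau}e^{-\nu\tau}g_0(y-\tau v,v)+\int_0^{\min(\tau,t_b)}e^{-\nu s}G(\tau-s,y-sv,v)\dd s .
\]

\begin{lemma}\label{transport}
If $wg_0$ and $\nu^{-1}wG$ are bounded, then \eqref{tr} has a unique solution. It satisfies
\begin{gather}
|g-g^\flat|\lesssim J\sm,\qquad\text{where }J=\sup_{\tau\le T,\ y\in\overline D}\int|g^\flat|\mu^{1/4}\dd v,\label{bounce}\\
\|wg\|_\infty\lesssim\|wg_0\|_\infty+\|\min(T,\nu^{-1})\,wG\|_\infty .\label{short}
\end{gather}
If $g_0$ and $\nu^{-1/2}G$ are also square integrable, then $g$ is admissible and
\[
\sup_\tau\|g\|_2+\|g\|_{L^2_\tau L^2_\nu}\lesssim\|g_0\|_2+\|\nu^{-1/2}G\|_{L^2_\tau L^2}.
\]
\end{lemma}

\begin{proof}
There is $r_0=r_0(\Omega)>0$ such that each $y\in\pt D$ is touched by a ball of radius $r_0/\e$ contained in $D$. So $t_b\ge2r_0\,n\cdot v/(\e|v|^2)$ on $\gamma_+$. Using $e^{-s}\le1/s$, we get
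\[
\int_{n\cdot v>0}e^{-\nu t_b}\mu\,n\cdot v\dd v\lesssim\e\int|v|^2\mu\dd v\lesssim\e .
\]
Insert the formula for $g$ into the definition of $z$. The result is an equation $z=z^\flat+\mathcal Sz$, where $|z^\flat|\lesssim J$ and $\mathcal S$ has norm $O(\e)$ on $L^\infty$. It has a unique bounded solution, and $|z|\lesssim J$. This proves \eqref{bounce}, and \eqref{short} follows.

The inflow $z\sm$ is square integrable because $\pt D$ has finite area. The last claim therefore follows from Green's formula and $|P_\gamma g|_-\le|g|_+$.
\end{proof}

\begin{proposition}\label{local}
There are $\delta_0,T_0>0$ such that, if $g_0\in L^2$ and $\|wg_0\|_\infty\le\delta_0$, then \eqref{NL} has a unique solution on $[0,T_0]$. It is admissible, $\|wg\|_\infty\lesssim\|wg_0\|_\infty$, and $F\ge0$ if $F_0\ge0$. The linear equation $\T g=2\G(\phi,g)$ with $\|w\phi\|_\infty\le\delta_0$ likewise has an admissible solution for all $g_0\in L^2$ with $wg_0$ bounded.
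\end{proposition}

\begin{proof}
Iterate \eqref{tr} with $G=Kg+\G(g,g)$. By \eqref{K} and \eqref{Gam},
\begin{align*}
\|\min(T,\nu^{-1})wG\|_\infty&\lesssim(T+\|wg\|_\infty)\|wg\|_\infty,\\
\|\nu^{-1/2}G\|_{L^2_\tau L^2}&\lesssim T^{1/2}\sup_\tau\|g\|_2+\|wg\|_\infty\|g\|_{L^2_\tau L^2_\nu},
\end{align*}
and differences obey the corresponding bounds. For small $T$ and $\delta_0$, the iteration is a contraction for $\|w\cdot\|_\infty$ and keeps the $L^2$ norms bounded. The linear equation is treated in the same way.

Let $g'$ be any other solution. Since $\nu\lesssim w^{1/2}$, the function $w^{1/2}(Kg'+\G(g',g'))$ is bounded. By \eqref{short} with the weight $w^{1/2}$, the function $w^{1/2}g'$ is small on a short interval. The contraction estimate with that weight gives $g'=g$ there, and we repeat the argument.

Finally, let $F_-=\max(-F,0)$ and $k=F_-/\sm$. From $-Q^+(F,F)\le Q^+(F_-,|F|)+Q^+(|F|,F_-)$ we get
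\[
w(\pt_\tau+v\cdot\nabla_y+\nu)k\lesssim(1+\nu\|wg\|_\infty)\|wk\|_\infty,\qquad k|_{\gamma_-}\le P_\gamma k,\qquad k|_{\tau=0}=0 .
\]
The proof of \eqref{short} applies to nonnegative subsolutions, so $k=0$.
\end{proof}

For the $L^2$ theory we allow an error at the wall. Consider
\begin{equation}\label{lin}
\T g=h,\qquad g|_{\gamma_-}=P_\gamma g+r,\qquad\int_{n\cdot v<0}r\sm\,n\cdot v\dd v=0\ \text{ on }\pt D,
\end{equation}
and put
\[
[\![h,r]\!]=\|\nu^{-1/2}h\|_{L^2_\tau L^2}+\|\PP h\|_{L^1_\tau L^2}+\big\||r|_-\big\|_{L^2_\tau}.
\]

\begin{proposition}\label{energy}
Let $g$ be admissible and satisfy \eqref{lin}. Put $\mathcal D=\|\ip g\|_{L^2_\nu}+|(1-P_\gamma)g|_\gamma+\|\nu^{-1/2}h\|_2$. Then
\[
\mathcal E:=\sup_\tau\|g\|_2+\|\mathcal D\|_{L^2_\tau}\lesssim\|g(0)\|_2+[\![h,r]\!].
\]
\end{proposition}

\begin{proof}
The function $(1-P_\gamma)g$ equals $r$ on $\gamma_-$, and it is orthogonal to $P_\gamma g$ on both $\gamma_+$ and $\gamma_-$. Green's formula therefore gives
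\[
\frac{\mathrm d}{\mathrm d\tau}\|g\|_2^2+2\int_D\langle Lg,g\rangle+|(1-P_\gamma)g|_+^2=|r|_-^2+2\int_D\big(\langle h,\ip g\rangle+\langle\PP h,g\rangle\big).
\]
Integrate in time, and use the coercivity of $L$ and Young's inequality.
\end{proof}

\section{$L^\infty$ estimate}\label{s4}
Let $\|g\|_{2+\infty}$ be the norm of $y\mapsto\|g(y,\cdot)\|_{L^2_v}$ in $L^2(D)+L^\infty(D)$. It is bounded by $\|g\|_2$, and by a multiple of $\|g\|_{L^q_\nu}$ for each $2\le q\le\infty$.

\begin{proposition}\label{infty}
If $wg$ is bounded, $\T g=h$ and $g|_{\gamma_-}=P_\gamma g$, then
\[
\|wg\|_\infty\lesssim\|wg(0)\|_\infty+\|\nu^{-1}wh\|_\infty+\sup_\tau\|g\|_{2+\infty}.
\]
\end{proposition}

\begin{proof}
Let $H=\|wg\|_\infty$, $H_0=\|wg(0)\|_\infty+\|\nu^{-1}wh\|_\infty$ and $S=\sup_\tau\|g\|_{2+\infty}$. We apply Lemma \ref{transport} with $G=Kg+h$, extending $g$ by zero outside $D$. The first bound in \eqref{K} and the change of variables $v\mapsto y-sv$ give
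\[
\int|Kg(\tau-s,y-sv,v)|\,\mu^{1/4}\dd v\lesssim\min\big\{H,\ (1+s^{-3/2})S\big\}.
\]
Integrating against $e^{-s\inf\nu}$, we find $J\lesssim H_0+s_0H+s_0^{-1/2}S$ for every $0<s_0<1$. By \eqref{bounce}, $\int|g|\mu^{1/4}\dd v\lesssim J$. So \eqref{bounce} and the second bound in \eqref{K} give
\[
H\lesssim H_0+\|wKg\|_\infty+J\lesssim H_0+\lambda H+(1+C_\lambda)(H_0+s_0H+s_0^{-1/2}S).
\]
Choose $\lambda$ small and then $s_0$ small.
\end{proof}

\section{$L^2$--$L^6$ splitting}\label{s5}
Put $Z=L^2_\nu+L^6_\nu$ and $\|g\|_X=\sup_\tau\|g\|_2+\|g\|_{L^2_\tau Z}$.

\begin{proposition}\label{macro}
If $g$ is admissible and satisfies \eqref{lin}, then $\|g\|_X\lesssim\|g(0)\|_2+[\![h,r]\!]$.
\end{proposition}

\begin{proof}
Write $\PP g=(a+b\cdot v+c\frac{|v|^2-3}2)\sm$. For $m\in\{a,b,c\}$ solve
\[
\varphi_m-\Delta\varphi_m=m\ \text{ in }D,\qquad\pt_n\varphi_a=0,\quad\varphi_b=0,\quad\varphi_c=0\ \text{ on }\pt D,
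\]
and set
\[
[m]^2=-\int_Dm\cdot\Delta\varphi_m=\|\nabla\varphi_m\|_2^2+\|\Delta\varphi_m\|_2^2\le\|m\|_2^2,\qquad Y_m=\big\|[m]\big\|_{L^2_\tau}.
\]
Rescale (F1) and the trace inequality $\|\zeta\|^2_{L^2(\pt\Omega)}\lesssim\|\zeta\|_2\|\zeta\|_{H^1}$. Uniformly in $\e\le1$, this gives
\begin{equation}\label{ell}
\|\varphi_m\|_6+\|\nabla\varphi_m\|_{H^1}+\|\nabla\varphi_m\|_{L^2(\pt D)}\lesssim[m].
\end{equation}
In particular $\|m\|_{L^2+L^6}\lesssim[m]$. By Proposition \ref{energy}, it is enough to prove $Y_a+Y_b+Y_c\lesssim\mathcal E$.

Substituting $m=\varphi_m-\Delta\varphi_m$ and integrating the first term by parts, we get
\begin{equation}\label{ibp}
\Big|\int_Dm\,\pt_i\zeta\Big|\le[m]\,\|\zeta\|_{H^1}\qquad\text{if }\zeta\in H^1_0,\text{ or if }m\in\{b,c\}\text{ and }\zeta\in H^1 .
\end{equation}
We shall use Green's formula in the form
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm d\tau}\int_D\langle g,\psi\rangle=\int_D\big(\langle g,\pt_\tau\psi+v\cdot\nabla\psi\rangle+\langle h-Lg,\psi\rangle\big)-\int_{\pt D}\langle g,\psi\,n\cdot v\rangle .
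\end{equation}

\step1 Conservation laws. Take $\psi=\zeta\sm$ with $\zeta\in H^1(D)$. Then take $\psi=\zeta\cdot v\sm$ and $\psi=\zeta\frac{|v|^2-3}3\sm$ with $\zeta\in H^1_0(D)$. No boundary term appears, in the first case because the mass flux vanishes. Up to errors $O(\mathcal D\|\zeta\|_{H^1})$, we find
\[
\int\pt_\tau a\,\zeta=\int b\cdot\nabla\zeta,\qquad\int\pt_\tau b\cdot\zeta=\int(a+c)\nabla\cdot\zeta,\qquad\int\pt_\tau c\,\zeta=\frac23\int b\cdot\nabla\zeta .
\]
The left-hand sides are the $H^1$ products of $\pt_\tau\varphi_m$ with $\zeta$. Hence, by \eqref{ibp},
\begin{equation}\label{dt}
\|\pt_\tau\varphi_a\|_{H^1}+\|\pt_\tau\varphi_c\|_{H^1}\lesssim[b]+\mathcal D,\qquad\|\pt_\tau\varphi_b\|_{H^1}\lesssim[a]+[c]+\mathcal D .
\end{equation}

\step2 Test functions. Now take
\[
\psi_a=v\cdot\nabla\varphi_a\sm,\qquad\psi_b=\Big(v\otimes v-\frac{|v|^2-1}2I\Big):\nabla\varphi_b\,\sm,\qquad\psi_c=\frac{|v|^2-5}5\,v\cdot\nabla\varphi_c\sm .
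\]
Gaussian integration gives the following table.
\[
\begin{array}{c|ccc}
m&\langle\PP g,v\cdot\nabla\psi_m\rangle&\langle\PP g,\pt_\tau\psi_m\rangle&\langle\sm,\psi_m\,n\cdot v\rangle\\\hline
a&(a+c)\Delta\varphi_a&b\cdot\nabla\pt_\tau\varphi_a&\pt_n\varphi_a=0\\
b&b\cdot\Delta\varphi_b&-\frac12c\,\nabla\cdot\pt_\tau\varphi_b&0\\
c&c\,\Delta\varphi_c&0&0
\end{array}
\]
For the entry $b\cdot\Delta\varphi_b$ one uses
\[
\int\Big(v_iv_j-\frac{|v|^2-1}2\delta_{ij}\Big)v_kv_l\,\mu\dd v=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}.
\]
By the last column, $P_\gamma g$ does not contribute to the boundary term of \eqref{weak}. By \eqref{ell}, the terms containing $\ip g$, $(1-P_\gamma)g$ or $h$ are $O(\mathcal D[m]+\mathcal D\|\pt_\tau\varphi_m\|_{H^1})$. The left-hand side of \eqref{weak} integrates to $O(\mathcal E^2)$. The first column produces $-[m]^2$. The term $c\Delta\varphi_a$ and the second column are estimated by \eqref{ibp}. Integrating in time and using \eqref{dt}, we obtain
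\begin{align*}
Y_a^2&\lesssim\mathcal E^2+(\mathcal E+Y_c)Y_a+(\mathcal E+Y_b)^2,\\
Y_b^2&\lesssim\mathcal E^2+\mathcal EY_b+(\mathcal E+Y_c)(\mathcal E+Y_a+Y_c),\\
Y_c^2&\lesssim\mathcal E^2+\mathcal EY_c+\mathcal EY_b .
\end{align*}
The first line gives $Y_a\lesssim\mathcal E+Y_b+Y_c$. The second then gives $Y_b\lesssim\mathcal E+Y_c$, and the third gives $Y_c\lesssim\mathcal E$.
\end{proof}

\section{Nonlinear estimate}\label{s6}
Put $N(g)=\|wg\|_\infty+\|g\|_{L^3_\nu}$. By \eqref{Gam} and H\"older's inequality,
\begin{equation}\label{bil}
\|\nu^{-1/2}\G(\phi,g)\|_2\lesssim N(\phi)\|g\|_Z .
\end{equation}
This gives the stability estimate. In its applications, $d$ is the difference of two exact or approximate solutions and $\phi$ is their sum.

\begin{proposition}\label{stab}
There is $\delta_1>0$ with the following property. Let $\sup_\tau N(\phi)\le2\delta_1$ and $\|g_2\|_X<\infty$. Suppose that $d-g_2$ is admissible and satisfies \eqref{lin} with source $\G(\phi,d)+h$ and boundary error $r$. Then
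\[
\|d\|_X\lesssim\|d(0)\|_2+\|g_2\|_X+[\![h,r]\!].
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{macro} to $d-g_2$. Since $\PP\G=0$, \eqref{bil} gives $[\![\G(\phi,d),0]\!]\lesssim\delta_1\|d\|_X$. This term is finite and can be absorbed.
\end{proof}

We decrease $\delta_1$ so that $\delta_1\le\min(\delta_0,1)$, and so that a source $2\G(\phi,g)$ with $\|w\phi\|_\infty\le\delta_1$ can be absorbed in Proposition \ref{infty}.

We also need two interpolation inequalities. For fixed $q>2$,
\begin{equation}\label{interp}
\|g\|_{L^q_\nu}\lesssim\|g\|_2^{2/q}\|wg\|_\infty^{1-2/q},\qquad\|g\|_{L^3_\nu}^3\lesssim\|g\|_Z\big(\|g\|_2+\|wg\|_\infty\big)^2 .
\end{equation}
The first is H\"older's inequality in $v$. For the second, bound $\int|g|_\nu^3$ by $\|g\|_Z(\|g\|_{L^4_\nu}^2+\|g\|^2_{L^{12/5}_\nu})$ and use the first.

\section{Results}\label{s7}
\begin{proof}[Proof of Theorem \ref{main}]
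We choose $\delta$ small in terms of $\delta_1$, and then $\e_0$ small in terms of $\delta$ and $M$.

\step1 The approximate solution. Define
\[
g_1=\e f_1(\e+\e^2\tau,\e y,v),\qquad g_2=\e^2\tilde f_2(\e+\e^2\tau,\e y,v).
\]
The function $g_1$ vanishes on the wall. By \eqref{corr}, the sum $g_1+g_2$ is admissible and satisfies \eqref{lin} with source $\G(g_1,g_1)+h$, where
\[
h=\e^3(\pt_tf_1+v\cdot\nabla_x\tilde f_2)+\e^4\pt_t\tilde f_2,\qquad\PP h=\e^4\PP\pt_t\tilde f_2,\qquad r=(1-P_\gamma)g_2 .
\]
The change of variables multiplies $L^p_tL^q_x$ norms by $\e^{-2/p-3/q}$, and $L^2_tL^2(\pt\Omega)$ norms by $\e^{-2}$. Therefore
\begin{align*}
[\![h,r]\!]&\lesssim\|e_0\|_{L^2}+\e^{3/2}\|e_1\|_{L^2(\e,\infty)}+\e^{1/2}\|e_1\|_{L^1(\e,\infty)},\\
\|g_2\|_X&\lesssim\e^{1/2}\Big(\sup_{t\ge\e}e_0+\|e_0\|_{L^2}\Big).
\end{align*}
The cost of the time shift is $\e^{-1/2}\|f_1(t+\e)-f_1(t)\|_2\lesssim\|e_0\|_{L^2}$. By \eqref{ej} and Cauchy--Schwarz,
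\begin{equation}\label{err}
[\![h,r]\!]+\|g_2\|_X+\sup_t\e^{-1/2}\|f_1(t+\e)-f_1(t)\|_2\le CM_0 .
\end{equation}
Moreover $N(g_1)\lesssim\sup_t\|U\|_3+\e\sup_{t\ge\e}e_0\lesssim\delta$.

Let $\bar g=\e f_{1,0}(\e y,v)$. Since $\sup_t\|f_2\|_2\le CM_0$, the assumptions \eqref{reg} and \eqref{small} give
\[
N(\bar g)+\|g_0-\bar g\|_2+\|wg_0\|_\infty\lesssim\delta,\qquad\|g_0-g_1(0)\|_2\le\|R_0\|_2+CM_0 .
\]

\step2 Three comparisons. Let $g$ be an admissible solution of \eqref{NL} with $N(g)\le\delta_1$ on $[0,T]$, and put $\ell=\e^{-1/2}$. We apply Proposition \ref{stab} three times.

First take $d=g-g_1$ and $\phi=g+g_1$. By Step 1,
\begin{equation}\label{c1}
\|g-g_1\|_X\le C(M_0+\|R_0\|_2).
\end{equation}

Next take $d=g-\bar g$ on $[0,\min(\ell,T)]$, with no corrector. The function $\bar g$ vanishes on the wall, and
\[
\bar h:=\T\bar g-\G(\bar g,\bar g)=\e^2\big(v\cdot\nabla_xf_{1,0}-\G(f_{1,0},f_{1,0})\big)
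\]
satisfies $\PP\bar h=0$ and $\|\nu^{-1/2}\bar h\|_2\le C\e^{1/2}$. Since $C(\e\ell)^{1/2}\le\delta$ for small $\e$,
\begin{equation}\label{c2}
\|g(s)-\bar g\|_2\lesssim\delta\qquad\text{for }s\le\min(\ell,T).
\end{equation}

Finally take $d=g(\cdot+s)-g$, the difference of two exact solutions. By \eqref{c2},
\begin{equation}\label{c3}
\|g(\tau+s)-g(\tau)\|_2\lesssim\|g(s)-g_0\|_2\lesssim\delta\qquad\text{for }0\le s\le\ell,\ \tau+s\le T .
\end{equation}

\step3 Improving the bound on $N(g)$. If $\tau\le\ell$, then \eqref{c2} and \eqref{interp} give $\|g(\tau)\|_{L^3_\nu}\lesssim\delta^{2/3}$. If $\tau>\ell$, then by \eqref{c1} there is $\tau'\in[\tau-\ell,\tau]$ with $\|(g-g_1)(\tau')\|_Z\le C\ell^{-1/2}$. Write
\[
g(\tau)=\big(g(\tau)-g(\tau')\big)+g_1(\tau')+(g-g_1)(\tau').
\]
In $L^3_\nu$, the first term is $\lesssim\delta^{2/3}$ by \eqref{c3} and \eqref{interp}, and the second is $\lesssim\delta$. The third is at most $C\ell^{-1/6}$, by \eqref{c1} and the second inequality in \eqref{interp}. So for small $\e$ we again have $\|g(\tau)\|_{L^3_\nu}\lesssim\delta^{2/3}$. Proposition \ref{infty} now gives
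\begin{equation}\label{close}
N(g)\lesssim\delta^{2/3}\qquad\text{on }[0,T],
\end{equation}
with a constant independent of $M$, $T$ and $\e$.

\step4 Continuation. Suppose that \eqref{close} holds up to some time, as it does at $\tau=0$. Proposition \ref{local} extends the solution by $T_0$, with $\|wg\|_\infty\lesssim\delta^{2/3}$, hence $\|wg\|_\infty\le\delta_1/2$. By \eqref{interp}, $\|g\|_{L^3_\nu}$ is continuous in time, and Step 3 prevents it from reaching $\delta_1/2$. So \eqref{close} holds on the longer interval. By induction the solution is global. It is unique and nonnegative by Proposition \ref{local}.

In the original variables, \eqref{c1} and \eqref{err} say that $\|\tilde R(t)\|_2\le C(M_0+\|R_0\|_2)$. The same bound holds for $R=\tilde R-\e^{1/2}f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
\step1 Differentiability. By Proposition \ref{local}, there is a global admissible solution of $\T k=2\G(g,k)$ with diffuse reflection and $k(0)=\G(g_0,g_0)-v\cdot\nabla_yg_0-Lg_0$. Then $\hat g=g_0+\int_0^\tau k$ satisfies the boundary condition, and
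\[
\T(\hat g-g)=\G(\hat g+g,\hat g-g)-2\int_0^\tau\G(\hat g-g,k)\dd s,\qquad(\hat g-g)(0)=0 .
\]
Applying \eqref{short} on successive short intervals gives $\hat g=g$. Thus $k=\pt_\tau g$.

\step2 The $L^2$ bounds. Let a dot denote $\pt_t=\e^{-2}\pt_\tau$, and put $\mathcal N_1=\mathcal N(0)+M_1$. Then
\[
\T(\dot g-\dot g_1-\dot g_2)=\G(2g,\dot g-\dot g_1)+2\G(\dot g_1,g-g_1)-\dot h,
\]
with boundary error $-\dot r$. By \eqref{ej} with $j=1$, the bound \eqref{err} holds for $\dot h,\dot r,\dot g_2,\pt_tf_1$ with $M_1$ in place of $M_0$. Also $N(\dot g_1)\le CM_1$. The second source term is therefore controlled by \eqref{bil} and \eqref{c1}. Proposition \ref{stab} gives
\[
\|g-g_1\|_X+\|\dot g-\dot g_1\|_X\le C\mathcal N_1 .
\]
Undoing the time shift as before, we get $\|\tilde R\|_2+\|\pt_t\tilde R\|_2\le C\mathcal N_1$.

\step3 The $L^\infty$ bounds. By the fundamental theorem of calculus,
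\[
\sup_\tau\|g-g_1\|_Z^2\le2\e^2\|g-g_1\|_{L^2_\tau Z}\|\dot g-\dot g_1\|_{L^2_\tau Z}\le C\e^2\mathcal N_1^2 .
\]
Since $e_0,e_1\in L^2_t$, we have $\|U\|_\infty\lesssim\sup_te_0\le CM_1$, so $\|wg_1\|_\infty\le C\e M_1$. Hence $\|g\|_{2+\infty}\le C\e\mathcal N_1$, while Step 2 gives $\|\dot g\|_{2+\infty}\le C\mathcal N_1$. Proposition \ref{infty}, applied to $g=\e f$ and to $\dot g=\e\pt_tf$, yields
\[
\|wf\|_\infty+\e\|w\pt_tf\|_\infty\le C\mathcal N_1 .
\]
As $\|wf_1\|_\infty\le CM_1$, this bounds the remaining two terms of $\mathcal N$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGL} C. Bardos, F. Golse, D. Levermore, Fluid dynamic limits of kinetic equations I, J. Stat. Phys. 63 (1991).
\bibitem{BU} C. Bardos, S. Ukai, The classical incompressible Navier--Stokes limit of the Boltzmann equation, Math. Models Methods Appl. Sci. 1 (1991).
\bibitem{BP} R. Beals, V. Protopopescu, Abstract time-dependent transport equations, J. Math. Anal. Appl. 121 (1987).
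\bibitem{BCMT} A. Bernou, K. Carrapatoso, S. Mischler, I. Tristani, Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition, Ann. Inst. H. Poincar\'e C 40 (2023).
\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, C. Schmeiser, Hypocoercivity without confinement, Pure Appl. Anal. 2 (2020).
\bibitem{Caf} R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CGT} K. Carrapatoso, I. Gallagher, I. Tristani, The Navier--Stokes limit of kinetic equations for low regularity data, arXiv:2503.12046.
\bibitem{CCD} H. Chen, J.-L. Chen, R. Duan, Half-space problem on the Boltzmann equation with zero Mach number at infinity, arXiv:2605.12914.
\bibitem{DEL} A. De Masi, R. Esposito, J. L. Lebowitz, Incompressible Navier--Stokes and Euler limits of the Boltzmann equation, Comm. Pure Appl. Math. 42 (1989).
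\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{DNZ} H. Dong, J. Ni, Z. Zhang, Macroscopic Lorentz estimates with application to the Navier--Stokes limit of 3D exterior kinetic gas flows, arXiv:2612.44791.
\bibitem{EGKM13} R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, Comm. Math. Phys. 323 (2013).
\bibitem{EGKM18} R. Esposito, Y. Guo, C. Kim, R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, Ann. PDE 4 (2018).
\bibitem{EGM} R. Esposito, Y. Guo, R. Marra, Hydrodynamic limit of a kinetic gas flow past an obstacle, Comm. Math. Phys. 364 (2018).
\bibitem{FKS} R. Farwig, H. Kozono, H. Sohr, On the Stokes operator in general unbounded domains, Hokkaido Math. J. 38 (2009).
\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
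\bibitem{Gla} R. Glassey, The Cauchy Problem in Kinetic Theory, SIAM, 1996.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).
\bibitem{Gris} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.
\bibitem{Guo06} Y. Guo, Boltzmann diffusive limit beyond the Navier--Stokes approximation, Comm. Pure Appl. Math. 59 (2006).
\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{GJ} Y. Guo, J. Jung, Diffusive expansion of the Boltzmann equation for the flow past an obstacle, arXiv:2410.22503.
\bibitem{GJZ} Y. Guo, J. Jung, F. Zhou, Strong diffusive limit of the Boltzmann equation with Maxwell boundary condition, arXiv:1809.06763.
\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
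\bibitem{HR} J. G. Heywood, R. Rannacher, Finite element approximation of the nonstationary Navier--Stokes problem I, SIAM J. Numer. Anal. 19 (1982).
\bibitem{Jung} J. Jung, Global diffusive expansion of Boltzmann equation in exterior domain, arXiv:2308.03984.
\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).
\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J. Appl. Math. 7 (1990).
\bibitem{Sohr} H. Sohr, The Navier--Stokes Equations: An Elementary Functional Analytic Approach, Birkh\"auser, 2001.
\bibitem{UA} S. Ukai, K. Asano, Steady solutions of the Boltzmann equation for a gas flow past an obstacle I, Arch. Ration. Mech. Anal. 84 (1983).
\end{thebibliography}
\end{document}
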